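# Komlós' tiling theorem in random graphs by a single swap

Claude

*Autonomous unpublished manuscript*

**Abstract.** Nenadov and Škorić proved that every subgraph of $G(n,p)$ with minimum degree above the Komlós threshold has an $H$-packing missing only $O(p^{-m_2(H)})$ vertices. Their proof iterates an approximate tiling theorem, which rests on the sparse regularity lemma, the KŁR conjecture and Komlós' theorem. We give a short proof from first principles that uses none of these results. One swap in an extremal packing reduces the problem to finding a single copy of $H$. The only tools are the inequalities of Chernoff, Jensen and Cauchy–Schwarz.

## 1. Introduction

An *$H$-packing* is a family of vertex-disjoint copies of $H$, which we call *tiles*. Throughout, $H$ is a fixed graph that contains a cycle. It has $h$ vertices, $k$ edges and chromatic number $r$. Let $\sigma$ be the least possible size of a colour class in a proper $r$-colouring of $H$, and put

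$$
\chi_{\rm cr}(H)=\frac{(r-1)h}{h-\sigma},\qquad
\alpha=1-\frac1{\chi_{\rm cr}(H)},\qquad
m=m_2(H)=\max_{\substack{H'\subseteq H\\ v(H')\ge3}}\frac{e(H')-1}{v(H')-2}.
$$

Then $0<\alpha<1$ and $m>1$. Logarithms are natural.

**Theorem 1 (Nenadov and Škorić [11]).** *For every $\gamma>0$ there is $C>0$ such that, if $Cn^{-1/m}\le p\le(\log n)^{-1/(m-1)}$, then asymptotically almost surely the following holds. Every spanning subgraph $G$ of $G(n,p)$ with $\delta(G)\ge(\alpha+\gamma)pn$ has an $H$-packing covering all but at most $\gamma(C/p)^m$ vertices.*

### Previous work

Komlós [10] proved that an $n$-vertex graph of minimum degree at least $\alpha n$ has an $H$-packing missing $o(n)$ vertices. Conlon, Gowers, Samotij and Schacht [6] transferred this to subgraphs of $G(n,p)$, for $p\ge Cn^{-1/m}$ and with $\gamma n$ uncovered vertices. They state the result for cliques and note that it extends to every $H$. For triangles, Balogh, Lee and Samotij [3] obtained $O(p^{-2})$ uncovered vertices when $p\ge C(\log n/n)^{1/2}$. The order $p^{-2}$ is best possible for triangles [3, 9].

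The only proof of Theorem 1 that I know of is the one in [11]. It splits the vertex set at random into parts of geometrically decreasing size. It then applies the theorem of [6] to each part in turn, carrying the uncovered vertices forward. This deduction is short, but its input is deep. The theorem of [6] needs the sparse regularity lemma, a form of the KŁR conjecture, and Komlós' theorem, which was itself proved by the regularity method.

### What is new

We prove the following form of the theorem.

**Theorem 2.** *For every $\gamma>0$ there is $L=L(H,\gamma)$ such that, for all $n\ge3$ and $0<p\le1$, the following holds with probability at least $1-1/(n-1)$. Every spanning subgraph $G$ of $G(n,p)$ with $\delta(G)\ge(\alpha+\gamma)pn$ has an $H$-packing that leaves fewer than*

$$
s_0=L\max\{p^{-m},\,p^{-1}\log n\}
$$

*vertices uncovered.*

If $p\le(\log n)^{-1/(m-1)}$, then $s_0=Lp^{-m}$. So Theorem 1 follows with $C=(L/\gamma)^{1/m}$.

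The contribution is the proof, which consists of two lemmas.

* Lemma 3 is deterministic and is the main new idea. It shows, by exchanging one tile, that it suffices to find *one* copy of $H$ whose vertex weight is not much above average. It replaces the random partition and the induction of [11], and it does not take a tiling theorem as input.
* Lemma 4 finds that one copy, using the greedy algorithm and a second moment estimate.

No regularity lemma, KŁR-type theorem, container theorem or earlier tiling theorem is assumed. In fact, the tiling theorems of [6] and [10] quoted above follow from Theorem 2 (see Section 5).

### Ideas taken from elsewhere

The exponential potential in Lemma 3 is the usual one from the multiplicative weights method [2]. The union bound in Section 3 follows [11]. Hladký, Hu and Piguet [8] choose a light clique greedily in their graphon proof of Komlós' theorem, and blowing up cliques by convexity goes back to Erdős [7].

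Steps 2 and 3 of Section 4 follow the container method of Balogh, Morris and Samotij [4] and Saxton and Thomason [12]. Defining containers through a conditioned random set is an idea of Campos and Samotij [5]; see also [1]. Everything we need from these sources is proved below.

## 2. The swap

Write $d(v,A)$ for the number of neighbours of $v$ in $A$, and $w(A)=\sum_{u\in A}w(u)$. In such expressions a copy of $H$ stands for its vertex set.

Fix $0<\varepsilon\le1/2$. Call a graph $F$ *flexible* if, for every $w:V(F)\to[0,\infty)$, it contains a copy $K$ of $H$ with

$$
\frac{w(K)}{h}\le(1+\varepsilon)\,\frac{w(V(F))}{v(F)}.
$$

**Lemma 3.** *Let $n\ge3$, $\rho>0$ and $s_0\ge 2h\log n/(\varepsilon^2\rho)$. Let $G$ be an $n$-vertex graph with $\delta(G)\ge(1+\varepsilon)^5\rho n$. Suppose that $G[R]$ is flexible whenever $|R|\ge s_0$ and $\delta(G[R])\ge\rho|R|$. Then some $H$-packing of $G$ leaves fewer than $s_0$ vertices uncovered.*

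**Proof.** Suppose not; in particular $n\ge s_0$. Put $V=V(G)$ and $\lambda=\varepsilon/h$. The bound on $s_0$ gives

$$
h+\lambda^{-1}\log n\le\varepsilon\rho s\qquad\text{for all }s\ge s_0. \tag{1}
$$

For $R\subseteq V$ define

$$
\Phi(R)=\sum_{v\in V}e^{-\lambda d(v,R)}.
$$

Call a packing *balanced* if its set $R$ of uncovered vertices satisfies $\Phi(R)\le e^{-\lambda\rho|R|}$. The empty packing is balanced, since $\Phi(V)\le ne^{-\lambda(1+\varepsilon)\rho n}\le e^{-\lambda\rho n}$ by (1).

Choose a balanced packing with $s=|R|$ minimum and, subject to that, with $\Phi(R)$ minimum. Then $s\ge s_0$. Each term of $\Phi(R)$ is at most $e^{-\lambda\rho s}$, so $d(v,R)\ge\rho s$ for every $v$. Hence $G[R]$ is flexible.

The numbers $y_v=e^{-\lambda d(v,R)}/\Phi(R)$ sum to $1$. Give each $u\in V$ the weight $w(u)=\sum_{v\in N(u)}y_v$, so that

$$
w(A)=\sum_{v\in V}y_v\,d(v,A)\qquad\text{for all }A\subseteq V.
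$$

Let $K$ be a copy of $H$ in $G[R]$ with $w(K)\le(1+\varepsilon)h\,w(R)/s$.

*The copy $K$ is light.* By the minimality of $s$, adding $K$ to the packing makes it unbalanced. Therefore

$$
\Phi(R)\ge e^{-\lambda h}\,\Phi(R\setminus K)>e^{-\lambda(h+\rho s)}.
$$

By Jensen's inequality,

$$
e^{\lambda w(R)}\le\sum_v y_ve^{\lambda d(v,R)}=\frac n{\Phi(R)}\le ne^{\lambda(h+\rho s)}.
$$

By (1), this gives $w(R)\le(1+\varepsilon)\rho s$. Hence $w(K)\le(1+\varepsilon)^2\rho h$.

*Some tile is heavy.* Since $w(V)\ge\delta(G)\ge(1+\varepsilon)^5\rho n$, we have $w(V\setminus R)>(1+\varepsilon)^5\rho(n-s)$. So the packing has a tile $T$ with $w(T)>(1+\varepsilon)^5\rho h$. As $(1-\varepsilon)(1+\varepsilon)^2\ge1$, it follows that

$$
(1-\varepsilon)\,w(T)>(1+\varepsilon)\,w(K). \tag{2}
$$

*Swap them.* Replace $T$ by $K$. The new uncovered set $R'=(R\setminus K)\cup T$ again has size $s$. Put $z_v=\lambda\bigl(d(v,K)-d(v,T)\bigr)$. Then $|z_v|\le\varepsilon$, so

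$$
e^{z_v}\le1+z_v+\varepsilon|z_v|\le1+\lambda(1+\varepsilon)\,d(v,K)-\lambda(1-\varepsilon)\,d(v,T).
$$

Averaging with the weights $y_v$ and using (2), we get

$$
\frac{\Phi(R')}{\Phi(R)}=\sum_vy_ve^{z_v}\le1+\lambda(1+\varepsilon)\,w(K)-\lambda(1-\varepsilon)\,w(T)<1.
$$

So the new packing is balanced and has smaller $\Phi$, a contradiction. ∎

## 3. Proof of Theorem 2

To verify flexibility, we sort the vertices by weight and look for a copy of $H$ that comes early in the order.

Fix a proper colouring of $H$ with classes $I_1,\dots,I_r$ of sizes $h_1\ge\dots\ge h_r=\sigma$. Number the vertices of $H$ as $1,\dots,h$, listing $I_1$ first, then $I_2$, and so on. Put $\eta=\varepsilon/(4h)$.

From now on copies are labelled. A copy of $H$ in a graph on $[s]=\{1,\dots,s\}$ is a sequence $(x_1,\dots,x_h)$ of distinct vertices such that $x_ix_j$ is an edge whenever $ij\in E(H)$. Call the copy *low* if

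$$
x_j\le\Bigl(\frac{j-1}{h}+\eta\Bigr)s\qquad\text{for all }j\in[h].
$$

**Lemma 4.** *There are $b,L_0>0$, depending only on $H$ and $\varepsilon$, such that the following holds whenever $0<p\le1$ and $s\ge L_0p^{-m}$. With probability at least $1-e^{-bps^2}$, every spanning subgraph $F$ of $G(s,p)$ with $\delta(F)\ge(\alpha+\varepsilon)ps$ contains a low copy of $H$.*

We prove this in Section 4.

**Proof of Theorem 2.** Choose $\varepsilon\in(0,1/2]$ with $(1+\varepsilon)^5(\alpha+\varepsilon)\le\alpha+\gamma$. Put

$$
\rho=(\alpha+\varepsilon)p,\qquad L=\max\{L_0,\ 2/b,\ 2h/\varepsilon^3\}.
$$

Each sequence of $s$ distinct vertices of $G(n,p)$, identified with $[s]$, induces a graph distributed as $G(s,p)$. With failure probability at most

$$
\sum_{s\ge s_0}n^se^{-bps^2}\le\sum_{s\ge1}n^{-s}=\frac1{n-1},
$$

the conclusion of Lemma 4 holds for all such sequences with $s\ge s_0$. Assume that it does, and let $G$ be as in the theorem. The conditions on $s_0$ and $\delta(G)$ in Lemma 3 hold by our choice of constants, so it remains to check flexibility.

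Suppose $|R|=s\ge s_0$ and $\delta(G[R])\ge\rho s$, and let $w:R\to[0,\infty)$. Identify $R$ with $[s]$ so that $w$ is nondecreasing, and take a low copy $K=(x_1,\dots,x_h)$ in $G[R]$. Let $J_j$ be the set of integers $x$ with

$$
\Bigl(\frac{j-1}{h}+\eta\Bigr)s<x\le\frac{js}{h}.
$$

The sets $J_1,\dots,J_h$ are disjoint subsets of $[s]$, and each vertex of $J_j$ has weight at least $w(x_j)$. Since $s\ge L\ge4h/\varepsilon$,

$$
|J_j|\ge\Bigl(1-\frac\varepsilon4\Bigr)\frac sh-1\ge\Bigl(1-\frac\varepsilon2\Bigr)\frac sh\ge\frac{s}{(1+\varepsilon)h}.
$$

Therefore

$$
w(R)\ge\sum_j|J_j|\,w(x_j)\ge\frac{s}{(1+\varepsilon)h}\,w(K).
$$

So $G[R]$ is flexible, and Lemma 3 gives the required packing. ∎

## 4. Proof of Lemma 4

All graphs in this section have vertex set $[s]$ and are identified with their edge sets. All constants depend only on $H$ and $\varepsilon$. We choose $L_0$ last, so we may assume that $s$ is large.

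### Step 1. Dense graphs have many low copies

*There is $c>0$ such that every graph with at most $\eta s/2$ vertices of degree less than $\alpha s$ contains at least $cs^h$ low copies.*

Put $a=1-\alpha$. Then $ah=(h-\sigma)/(r-1)$ is the average of the nonincreasing sequence $h_1,\dots,h_{r-1}$. Hence

$$
(i-1)a\le\frac{h_1+\dots+h_{i-1}}h\le\frac{j-1}h\qquad\text{for all }i\in[r]\text{ and }j\in I_i. \tag{3}
$$

Build a clique $(v_1,\dots,v_r)$ one vertex at a time. Use only vertices of degree at least $\alpha s$, and require $v_i\le((i-1)a+\eta)s$. By (3), this upper bound is less than $s$. Each chosen vertex has at most $as$ non-neighbours, counting itself. So the number of choices for $v_i$ is at least

$$
((i-1)a+\eta)s-1-(i-1)as-\eta s/2\ge\eta s/3.
$$

Thus the set $\mathcal K\subseteq[s]^r$ of cliques built in this way has density at least $(\eta/3)^r$.

Now choose $x_1,\dots,x_h\in[s]$ independently and uniformly. We claim that

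$$
\Pr\bigl[(x_{j_1},\dots,x_{j_r})\in\mathcal K\text{ for all }j_1\in I_1,\dots,j_r\in I_r\bigr]\ge(\eta/3)^{rh_1\cdots h_r}=:2c.
$$

To see this, start with one random vertex for each class. For $i=1,\dots,r$ in turn, replace the vertex for class $i$ by $h_i$ independent ones. Given the vertices of the other classes, this raises the conditional probability of success to the power $h_i$. By Jensen's inequality, the new probability of success is at least the $h_i$-th power of the old one. This proves the claim.

The $x_j$ fail to be distinct with probability at most $h^2/s\le c$. Every successful sequence of distinct vertices is a copy of $H$, and it is low by (3). This completes Step 1.

### Step 2. Graphs with no low copy have small fingerprints

Let $\mathcal F$ be the family of graphs with no low copy. It is closed under deleting edges. Put $q=s^{-1/m}\le1/2$, let $Q\sim G(s,q)$, and let $\xi>0$ be a small constant, chosen below. For a graph $S$ define

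$$
\pi(S)=\Pr[S\cup Q\in\mathcal F],\qquad
D(S)=\Bigl\{f\in\tbinom{[s]}2:\ \pi(S\cup\{f\})\ge e^{-\xi}\pi(S)\Bigr\}.
$$

Call $S\in\mathcal F$ a *fingerprint* if $\pi(S)\le e^{-\xi|S|}$. We prove three facts.

**(a)** *Every fingerprint $S$ has $|S|\le qs^2/\xi$.*

This holds because $\pi(S)\ge\Pr[Q=\emptyset]=(1-q)^{\binom s2}\ge e^{-qs^2}$.

**(b)** *For every $F\in\mathcal F$ there is a fingerprint $S$ with $S\subseteq F\subseteq D(S)$.*

The empty graph is a fingerprint, so we can take a maximal fingerprint $S\subseteq F$. Clearly $S\subseteq D(S)$. For $f\in F\setminus S$, maximality gives $\pi(S\cup\{f\})>e^{-\xi(|S|+1)}\ge e^{-\xi}\pi(S)$.

**(c)** *For every fingerprint $S$, the graph $D(S)$ has fewer than $cs^h$ low copies.*

Let $X$ have the distribution of $Q$ conditioned on $S\cup Q\in\mathcal F$. Then $X$ has no low copy, and

$$
\Pr[f\in X]=\frac{q\,\pi(S\cup\{f\})}{\pi(S)}\ge(1-\xi)q\qquad\text{for }f\in D(S).
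$$

Reveal $X$ one pair at a time. The conditioning event is preserved by deleting edges. So, whatever has been revealed, the next pair lies in $X$ with probability at most $q$. We may therefore couple $X$ with an unconditioned $Q\sim G(s,q)$ so that $X\subseteq Q$. In this coupling,

$$
\Pr[f\in Q\setminus X]\le\xi q\qquad\text{for }f\in D(S).
$$

Let $Z_f$ count the copies of $H$ in $Q$ that use the edge $f$. For $2\le j\le h$, the complete graph has $O(s^{2h-j-2})$ ordered pairs of copies that both use $f$ and share exactly $j$ vertices. By the definition of $m$, two such copies share at most $1+m(j-2)$ edges. So both lie in $Q$ with probability at most $q^{2k-1-m(j-2)}=q^{2k-1}s^{j-2}$. Summing over $j$ gives

$$
\mathbb E Z_f^2\le\kappa\,s^{2h-4}q^{2k-1}
$$

for a constant $\kappa=\kappa(H)$.

Suppose $D(S)$ has $M$ low copies. Each one that lies in $Q$ must use an edge of $Q\setminus X$. Taking expectations and applying Cauchy–Schwarz,

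$$
Mq^k\le\sum_{f\in D(S)}\mathbb E\bigl[\mathbf 1_{f\in Q\setminus X}\,Z_f\bigr]
\le s^2\sqrt{\xi q\cdot\kappa s^{2h-4}q^{2k-1}}=\sqrt{\xi\kappa}\;s^hq^k.
$$

The choice $\xi=c^2/(4\kappa)$ proves (c).

### Step 3. A union bound over fingerprints

We use Chernoff's inequality in the following form. If $W$ is a sum of independent $[0,2]$-valued random variables, $\mathbb EW\le\mu$ and $0<\tau\le1$, then

$$
\Pr[W\ge\mathbb EW+\tau\mu]\le e^{-\tau^2\mu/6}.
$$

Put $\tau=\varepsilon\eta/4$ and $b=\tau^2/12$. Choose $0<\theta\le\tau/2$ so small that $(e/\theta)^\theta\le e^b$, and take $L_0\ge(\xi\theta)^{-m}$. Then $q\le\xi\theta p$, so by (a) every fingerprint has at most $\theta ps^2$ edges.

Let $\Gamma\sim G(s,p)$. For a fingerprint $S$, let $B_S$ be the set of vertices of degree less than $\alpha s$ in $D(S)$. By (c) and Step 1, $|B_S|>\eta s/2$. Define

$$
W_S=\sum_{f\in\Gamma\cap(D(S)\setminus S)}|f\cap B_S|.
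$$

Then $\mathbb EW_S\le\alpha ps|B_S|\le ps^2$.

Suppose that some $F\subseteq\Gamma$ with $\delta(F)\ge(\alpha+\varepsilon)ps$ has no low copy. Take a fingerprint $S$ for $F$ as in (b). Then $S\subseteq\Gamma$, and

$$
W_S\ge(\alpha+\varepsilon)ps|B_S|-2|S|
\ge\mathbb EW_S+\Bigl(\frac{\varepsilon\eta}2-2\theta\Bigr)ps^2
\ge\mathbb EW_S+\tau ps^2.
$$

For a fixed $S$, the events $S\subseteq\Gamma$ and $W_S\ge\mathbb EW_S+\tau ps^2$ depend on disjoint sets of pairs, so they are independent. By Chernoff's inequality with $\mu=ps^2$, both occur with probability at most $p^{|S|}e^{-2bps^2}$. Finally, summing over fingerprints,

$$
\sum_Sp^{|S|}\le\theta^{-\theta ps^2}\sum_S(\theta p)^{|S|}
\le\theta^{-\theta ps^2}(1+\theta p)^{\binom s2}
\le(e/\theta)^{\theta ps^2}\le e^{bps^2}.
$$

So such an $F$ exists with probability at most $e^{-bps^2}$. ∎

This completes the proof of Theorems 1 and 2.

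## 5. Remarks

**The same starting point as [11].** Suppose a graph $F$ has a packing covering at least $v(F)/(1+\varepsilon)$ vertices. Then $F$ is flexible, since we can take the lightest tile. So if one quotes the theorem of [6] with exponentially small failure probability, as [11] does, Lemma 3 and the union bound already prove Theorem 1. Low copies and Section 4 serve only to replace that theorem and the machinery behind it.

**The earlier tiling theorems follow.** If $p\ge(L/\gamma)^{1/m}n^{-1/m}$ and $n$ is large, then $s_0\le\gamma n$, because $m>1$. So Theorem 2 contains the almost-sure tiling theorem of Conlon, Gowers, Samotij and Schacht.

For Komlós' theorem, let $\delta(G)\ge\alpha n$ and fix $\beta>0$. Add $\lceil\beta n\rceil$ new vertices, each joined to all other vertices. Since $(\alpha+\beta)/(1+\beta)>\alpha$, Theorem 2 with $p=1$ applies to the enlarged graph when $n$ is large. Discarding the tiles that meet new vertices leaves at most $h\beta n+O(\log n)$ vertices of $G$ uncovered. As $\beta$ is arbitrary, this gives Komlós' theorem, in the form quoted in the introduction, for every $H$ that contains a cycle.
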